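# Emergence, decay and lifetime of solitary waves in the cylindrical Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cylindrical Korteweg–de Vries equation with an arbitrary Schwartz pulse given at a large radius $r_0$. We prove that, ahead of the dispersive zone, the solution coincides with an exact Airy-function multisoliton to all orders in $1/r_0$, uniformly in the distance. This yields a proof of pulse fission and of the amplitude law $r^{-2/3}$. The law has a logarithmic correction that depends on the rank of the soliton, and each soliton has a finite lifetime.

## 1. Introduction

Outgoing axisymmetric waves in weakly nonlinear, weakly dispersive media have been modelled since Refs. [1, 2] by the cylindrical Korteweg–de Vries (cKdV) equation. Its dimensionless form is

$$
v_r+6vv_\tau+v_{\tau\tau\tau}+\frac{v}{2r}=0, \tag{1.1}
$$

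where $r$ is the radius and $\tau$ is the coordinate moving with long linear waves. The energy flux $r\int v^2d\tau$ is conserved. Dryuma [3] found the equation to be integrable. Exact solutions built from the Airy functions Ai and Bi are due to Calogero and Degasperis [4] and to Nakamura and Chen [5], respectively.

Formal perturbation theory and experiments indicate that a KdV soliton launched far from the origin decays as $r^{-2/3}$ and leaves a negative shelf behind it [6–9]. Hu, Ren and Stepanyants [10] (see also [11]) supported this picture numerically and observed the fission of wide pulses into such solitons. They argued that the adiabatic approximation persists, because the relative size of the geometric term does not change with $r$. They considered the Ai solutions to be apparently without physical interest.

Other work addresses different questions. Santini [12] and Its and Sukhanov [13] studied the limit $r\to\infty$ with the data and the initial radius fixed. Claeys et al. [14] found the tails of solutions given by Airy-kernel determinants. Hornick, Pelinovsky and Schneider [15] justified the cKdV approximation for a Boussinesq equation and proved that the exact one-soliton solutions have infinite energy. To our knowledge, neither fission nor the amplitude law has been proved for finite-energy solutions, and the range of validity of the law has not been determined.

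The aim of this paper is to settle these questions. A pulse whose Schrödinger operator has eigenvalues $-\kappa_1^2<\dots<-\kappa_N^2$ is shown to evolve into the $N$-soliton Ai solution. The $j$-th soliton has the amplitude

$$
A_j(r)=2\kappa_j^2\Big(\frac{r_0}{r}\Big)^{2/3}\left[1-\frac{(2j-1)\ln (r/r_0)+O(\ln r_0)}{48\,r_0\kappa_j^3}\right]^{2/3}, \tag{1.2}
$$

and it disappears as the bracket approaches zero. This is a cylindrical counterpart of the theorem of Eckhaus and Schuur [16] on the emergence of plane solitons.

## 2. Spectral transform and exact solutions of the cKdV equation

### 2.1. Statement of the problem and connection with the Stark operator

Let $q$ be a fixed real Schwartz function, and let $v$ solve (1.1) with $v(r_0,\cdot)=q$. There is a unique global Schwartz solution. Indeed, Kato's theory [17] is unaffected by the bounded linear term $v/2r$, and Gronwall's inequality applied to the KdV integrals bounds all Sobolev norms on finite intervals.

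The operator $-\partial_\tau^2-q$ has finitely many eigenvalues $-\kappa_j^2$, with $\kappa_1>\dots>\kappa_N>0$. Let $\phi_j\sim\gamma_je^{-\kappa_j\tau}$ $(\tau\to+\infty)$ be its normalised eigenfunctions, and put $\bar\tau_j=\int\tau\phi_j^2\,d\tau$. No genericity assumption is made.

We fix $\delta\in(0,1/2)$, write $\varrho=r-r_0$, and consider the region

$$
\Omega:\qquad \varrho\ge1,\qquad \tau\ge\tau_*=r_0^{\delta}\varrho^{1/3}.
$$

Throughout, $r_0$ is sufficiently large and $p$ is an arbitrary positive exponent. Constants may depend on $q$, $\delta$, $p$ and orders of differentiation, but not on $r_0$, $r$ or $\tau$. We write $\langle x\rangle=1+|x|$, denote the $L^2$ product by $(\cdot,\cdot)$, and use $\asymp$ for two-sided bounds.

The spectral transform is known [4, 18, 19]. We recall it because we need bounds that are uniform in $r_0$. Put $s=(12r)^{1/3}$, $\epsilon=s^{-3}$ and

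$$
H=-s^3(\partial_x^2+v)+x,\qquad B=-4\partial_x^3-6v\partial_x-3v_x .
$$

Equation (1.1) is equivalent to $H_r=[B,H]$. For $v=0$, the equations $H\psi=\lambda\psi$ and $\psi_r=B\psi$ have the solutions

$$
e_\lambda(x)=\mathcal A_r(x-\lambda),\quad \mathcal A_r(x)=s^{-1}\mathrm{Ai}(x/s),\qquad b_\lambda(x)=s^{-1}\mathrm{Bi}\big((x-\lambda)/s\big).
$$

The Fourier transform of $\mathcal A_r$ is $e^{4ir\xi^3}$. Hence $u\mapsto\hat u(\lambda)=(u,e_\lambda)$ is unitary, and $\mathcal A_r=\mathcal A_\varrho*\mathcal A_{r_0}$.

The function $\psi_\lambda(x)=e_\lambda(x)+\int_x^\infty K(x,y)e_\lambda(y)dy$ solves $H\psi=\lambda\psi$ provided that

$$
K_{xx}-K_{yy}=[\epsilon(x-y)-v(x)]K,\qquad K(x,x)=-\tfrac12\int_x^\infty v .
$$

With $\xi=(x+y)/2$, $\zeta=(y-x)/2$ and $\mathcal J(w)=J_0(2\sqrt{\epsilon w})$, Riemann's method gives

$$
K(\xi,\zeta)=-\frac12\int_\xi^\infty\! \mathcal J\big((\xi'-\xi)\zeta^2\big)v(\xi')d\xi'-\int_\xi^\infty\!\!\int_0^\zeta\!\mathcal J\big((\xi'-\xi)(\zeta^2-\zeta'^2)\big)v(\xi'-\zeta')K(\xi',\zeta')\,d\zeta'd\xi'.
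$$

Since $|\mathcal J|\le1$, iteration yields a bound independent of $\epsilon$:

$$
|K(x,y)|\le\frac12\int_{(x+y)/2}^\infty|v|\cdot\exp\int_x^\infty(w-x)|v(w)|\,dw. \tag{2.1}
$$

Differentiating the integral equation shows that the derivatives of $K$ also decay rapidly in $x+y$.

Write $(\psi_\lambda,\psi_\lambda')=\alpha(x)(e_\lambda,e_\lambda')+\beta(x)(b_\lambda,b_\lambda')$. Then

$$
\alpha'=\pi s^3vb_\lambda\psi_\lambda,\qquad \beta'=-\pi s^3ve_\lambda\psi_\lambda,\qquad\alpha(+\infty)=1. \tag{2.2}
$$

Set $\sigma(\lambda)=[\alpha(-\infty)^2+\beta(-\infty)^2]^{-1}$. The eigenfunction expansion theorem for the Stark operator [4, 18, 19] states that $u\mapsto(u,\psi_\lambda)$ is unitary from $L^2(\mathbb R)$ onto $L^2(\sigma d\lambda)$ and diagonalises $H$.

The density $\sigma$ does not depend on $r$. Indeed, $\partial_r\psi_\lambda-B\psi_\lambda$ solves $H\psi=\lambda\psi$ and is $o(e_\lambda)$ at $+\infty$, so it vanishes. The decay of $v$ then gives $\alpha_r,\beta_r\to0$ as $x\to-\infty$, locally uniformly in $r$.

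On $L^2(0,\infty)$ define $W=1+K$ and $1+F_r=W^{-1}(W^*)^{-1}$. Since $(u,\psi_\lambda)=\widehat{W^*u}(\lambda)$, the expansion theorem gives

$$
(u_1,F_ru_2)=\int\hat u_1\hat u_2\,(\sigma-1)\,d\lambda,\qquad u_1,u_2\in L^2(0,\infty). \tag{2.3}
$$

By (2.1) and the Neumann series for $W^{-1}$, the kernel $F_r$ is continuous and

$$
|F_{r_0}(x,y)|\le C\langle x+y\rangle^{-p},\qquad x,y\ge0. \tag{2.4}
$$

The identity $W(1+F_r)=(W^*)^{-1}$ is the Marchenko equation. Dyson's formula [20] therefore gives

$$
v(r,\tau)=2\partial_\tau^2\ln\det(1+F_r)_{L^2(\tau,\infty)} \tag{2.5}
$$

on every half-line on which $F_r$ is smooth and rapidly decreasing.

### 2.2. Spectral density of a pulse given far from the origin

At $r=r_0$, the operator $\epsilon H=-\partial_x^2-q+\epsilon x$ describes a weak electric field, which turns bound states into narrow resonances. This is the classical phenomenon of spectral concentration [21, §XII.5]. We need a quantitative version that also covers the threshold $\lambda=0$.

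**Lemma 1.** *There are numbers*

$$
\lambda_j=-12r_0\kappa_j^2+\bar\tau_j+o(1),\qquad c_j=48\pi r_0\kappa_j\gamma_j^2\,e^{16r_0\kappa_j^3-2\kappa_j\bar\tau_j}(1+o(1)), \tag{2.6}
$$

*such that the signed measure $d\nu=(\sigma-1)d\lambda-\sum_jc_j\delta_{\lambda_j}$ satisfies*

$$
\Big|\int\varphi\,d\nu\Big|\le Cr_0^3\|\varphi\|_{W^{3,1}(\mathbb R)}. \tag{2.7}
$$

*Proof.* In this proof $r=r_0$, and $M$ is a large constant.

*Step 1: $\lambda\ge-Ms$.* Given $\lambda_0\ge-Ms$, let $u$ be the indicator of $[x_0,x_0+1]$, where $x_0=\max(\lambda_0,0)+1$. Then $\hat u\ge s^{-1}\mathrm{Ai}(M+2)$ on $[\lambda_0,\lambda_0+1]$. By (2.3) and (2.4),

$$
\int_{\lambda_0}^{\lambda_0+1}\sigma\,d\lambda\le C_Ms^2. \tag{2.8}
$$

*Step 2: $\lambda\le-Ms$.* Write $\lambda=-s^3\kappa^2$ and $\mu=(s\kappa)^{-3}\le M^{-3/2}$. On $x\le\lambda$, the coefficients of the linear system (2.2) have $L^1$ norm at most $Cs\int_{-\infty}^\lambda|q|\le C$. Therefore

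$$
\sigma(\lambda)\le C\,\tilde a(\kappa)^{-2},\qquad \tilde a(\kappa):=\alpha|_{x=\lambda}=1-\int_\lambda^\infty\Gamma qm\,dx, \tag{2.9}
$$

where $\Gamma=\pi s^3e_\lambda b_\lambda$ and $m=\psi_\lambda/e_\lambda$. On $x\ge\lambda$ we have $L=-e_\lambda'/e_\lambda>0$ and

$$
m(x)=1-\int_x^\infty g(x,y)q(y)m(y)\,dy,\qquad g(x,y)=\int_x^y e^{-2\int_w^yL}dw. \tag{2.10}
$$

As $0\le g\le\langle x\rangle\langle y\rangle$, this Volterra equation has a uniformly bounded solution operator in each norm $\sup\langle x\rangle^{-n}|\cdot|$, $n\ge1$.

Replacing $L$ by $\kappa$ gives the kernel $g_0$ and the solution $m_0$ of the plane problem. The reciprocal of the plane transmission coefficient at $i\kappa$ is $a(\kappa)=1-(2\kappa)^{-1}\int qm_0$. Its dispersion relation [22] implies

$$
|a(\kappa)|\ge\prod_j\frac{|\kappa-\kappa_j|}{\kappa+\kappa_j}, \tag{2.11}
$$

and each $\kappa_j$ is a simple zero of $a$.

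On $z\ge0$, the functions $-\mathrm{Ai}'/\mathrm{Ai}$ and $2\pi\,\mathrm{Ai}\,\mathrm{Bi}$ are smooth. At infinity they equal $z^{1/2}+O(z^{-1})$ and $z^{-1/2}+O(z^{-2})$, and these expansions may be differentiated. Hence, for $x\ge\lambda$,

$$
|L-\kappa|\le C\kappa\mu(1+\kappa|x|),\qquad \Gamma(0)=\frac{1+O(\mu)}{2\kappa},\qquad|\Gamma(x)-\Gamma(0)|\le C\mu\langle x\rangle^2 .
$$

For $x\le\lambda/2$, the last bound follows from $\Gamma\le Cs\le C\mu x^2$.

Since $|g-g_0|\le(y-x)^2\sup_{[x,y]}|L-\kappa|$, we obtain $|m-m_0|\le C\kappa(1+\kappa)\mu\langle x\rangle^3$. Also, $\kappa^{-1}\int_{-\infty}^\lambda|qm_0|\le C/(\kappa|\lambda|)=C\mu$. Consequently,

$$
|\tilde a-a|\le C\mu(1+\kappa+|a|). \tag{2.12}
$$

Choose small disjoint intervals $|\kappa-\kappa_j|\le d$ in $\kappa>0$ on which $a'\ne0$, and let $\mathcal I_j$ be the corresponding intervals of $\lambda$. Note that $\mu\kappa\le\max(\mu,\epsilon)$. For large $M$, relations (2.9), (2.11) and (2.12) show that $\sigma\le C$ on $(-\infty,-Ms]\setminus\bigcup\mathcal I_j$.

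*Step 3: the resonances.* On $|\kappa-\kappa_j|\le d$, the same expansions give $\partial_\kappa L\to1$ and $\partial_\kappa\Gamma\to-1/(2\kappa^2)$ as $r_0\to\infty$, locally uniformly in $x$. Both derivatives are bounded by $C\langle x\rangle$ on $x\ge\lambda$, because $s^3\le C|x|$ when $x\le\lambda/2$.

Differentiate (2.9) and (2.10) in $\kappa$. The endpoint term tends to zero by the decay of $q$, and dominated convergence gives $\tilde a\to a$ in $C^1$. Thus $\tilde a$ has one zero in the interval, corresponding to some $\lambda_j^*\in\mathcal I_j$, and

$$
\sigma(\lambda)\le Cr_0^2(\lambda-\lambda_j^*)^{-2}\quad\text{on }\mathcal I_j .
$$

Define $c_j$ and $\lambda_j$ as the mass and the centre of mass of $\sigma d\lambda$ on $\mathcal I_j$. The centre of mass minimises the second moment, and $|\mathcal I_j|\le Cr_0$. With Taylor's formula this gives

$$
\int_{\mathcal I_j}(\lambda-\lambda_j)^2\sigma\,d\lambda\le Cr_0^3,\qquad\Big|\int_{\mathcal I_j}\varphi\sigma\,d\lambda-c_j\varphi(\lambda_j)\Big|\le Cr_0^3\sup_{\mathcal I_j}|\varphi''|. \tag{2.13}
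$$

Together with Steps 1 and 2, this proves (2.7).

*Step 4: the parameters.* The operators $\epsilon H$ converge to $-\partial_x^2-q$ on the common core $C_c^\infty$. Hence the spectral projection $\Pi$ of $H$ onto $\mathcal I_j$ converges strongly to the projection onto $\phi_j$ [21, Theorems VIII.24–25].

Fix a real $u\in C_c^\infty(0,\infty)$ with $(u,\phi_j)=1$. By (2.1), the function $U(\lambda)=(u,\psi_\lambda)=(W^*u,e_\lambda)$ and its first two derivatives are $O(e^{-cr_0})$ on $\mathcal I_j$. So (2.13) gives

$$
\|(H-\lambda_j)\Pi u\|\to0,\qquad c_jU(\lambda_j)^2=\|\Pi u\|^2+o(1)\to1 .
$$

Pairing the first relation with $\phi_j$ and using $H\phi_j=(x-12r_0\kappa_j^2)\phi_j$, we find the formula for $\lambda_j$.

By Step 2, $\psi_{\lambda_j}/e_{\lambda_j}(0)\to\phi_j/\gamma_j$ locally uniformly. Therefore $c_je_{\lambda_j}(0)^2\to\gamma_j^2$, and the asymptotics of Ai give the formula for $c_j$. ∎

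### 2.3. Exact multisoliton solutions

The point masses $c_j\delta_{\lambda_j}$ alone generate the kernel $G_r(x,y)=\sum_jc_je_{\lambda_j}(x)e_{\lambda_j}(y)$ and the Calogero–Degasperis solution

$$
V_N=2\partial_\tau^2\ln f,\qquad f=\det\Big[\delta_{ij}+c_j\int_\tau^\infty e_{\lambda_i}e_{\lambda_j}dx\Big]=\sum_{I\subset\{1,\dots,N\}}f_I. \tag{2.14}
$$

Here $f_I$ are the principal minors of the matrix $c_j\int_\tau^\infty e_{\lambda_i}e_{\lambda_j}$, and $f_\emptyset=1$. Introduce

$$
k_j=\sqrt{\frac{\tau-\lambda_j}{12r}},\qquad w_j=\frac{c_j\,e^{-16rk_j^3}}{8\pi(\tau-\lambda_j)},\qquad w_I=\prod_{j\in I}w_j\prod_{\substack{i,j\in I\\ i<j}}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2,
$$

and the small parameter $h=r^{1/2}(\tau+r_0)^{-3/2}$. In $\Omega$,

$$
k_j\asymp k_N,\qquad rk_j^3\asymp h^{-1},\qquad hk_j\asymp(\tau+r_0)^{-1},\qquad h\le Cr_0^{-3\delta/2}. \tag{2.15}
$$

For $\tau\gg r_0$, the functions $e_{\lambda_j}$ are almost linearly dependent, so we need estimates that survive this degeneration. For fixed $\lambda_j$, the asymptotics of the minors appear in [14].

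**Lemma 2.** *Let $(r,\tau)\in\Omega$.*

*(a) $f_I=w_I(1+O(h))$ in a complex disc of radius $c(\tau+r_0)$ about $\tau$.*

*(b) Every linear combination $u$ of the $e_{\lambda_j}$ satisfies $\|u^{(n)}\|\le Ck_N^n\|u\|$ in $L^2(\tau,\infty)$, for $n=1,2$.*

*Proof.* Put $z=(\tau-\lambda_N)/s\asymp h^{-2/3}$ and $t_j=k_j/k_N\in[1,C]$. Then $e_{\lambda_j}(\tau+y/k_N)/e_{\lambda_j}(\tau)=E(t_j,y)$, where

$$
E(t,y)=\mathrm{Ai}(zt^2+z^{-1/2}y)/\mathrm{Ai}(zt^2).
$$

For $t$ in a thin complex neighbourhood of $[1,C]$ and $y\ge0$,

$$
-E_y/E=(t^2+z^{-3/2}y)^{1/2}+O(h),\qquad E_{yy}=(t^2+z^{-3/2}y)E .
$$

Hence $E$ is bounded in $H^2(0,\infty)$, and $|E-e^{-ty}|\le Ch\langle y\rangle^2e^{-y/2}$. By Cauchy's formula, these estimates pass to the divided differences $E[t_1,\dots,t_n]$, however close the nodes are.

By Cauchy's determinant, the successive divided differences of $e^{-ty}$ have Gram determinant $\prod_{i,j}(t_i+t_j)^{-1}\asymp1$. The divided differences of $E$ therefore form a basis that is bounded in $H^2$ and has a uniformly invertible Gram matrix. This proves (b). Returning to the original basis, for any subset $I$, we get

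$$
\det\Big[\int_0^\infty E(t_i,y)E(t_j,y)dy\Big]_{i,j\in I}=\frac{\prod_{i<j}(t_i-t_j)^2}{\prod_{i,j}(t_i+t_j)}\,(1+O(h)).
$$

Since $c_je_{\lambda_j}(\tau)^2/(2k_j)=w_j(1+O(h))$, this is (a) at $\tau$. At another point $\tau'$ of the disc, keep $z$ fixed and use the complex nodes $t_j=k_j(\tau')/k_N(\tau)$. ∎

## 3. Pulse disintegration and the lifetime of solitons

### 3.1. Emergence of the exact solution

**Theorem 1.** *With the parameters of Lemma 1, for every $p$,*

$$
|v(r,\tau)-V_N(r,\tau)|\le Cr_0^{-p}\tau^{-2}\qquad\text{throughout }\Omega .
$$

*If $N=0$, this holds with $V_0=0$.*

*Proof. Step 1: the remainder kernel.* Put $R_r=F_r-G_r$. By (2.3), $(u_1,R_ru_2)=\int\hat u_1\hat u_2\,d\nu$. By (2.4) and (2.6),

$$
|R_{r_0}(x,y)|\le C\langle x+y\rangle^{-p},\qquad x,y\ge0. \tag{3.1}
$$

Let $\ell=\varrho^{1/3}\ge1$, and denote variables divided by $\ell$ by capital letters. We claim that

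$$
|\partial_X^n\partial_Y^{n'}\,\ell R_r(x,y)|\le C(XY)^{-p}\qquad\text{for }X,Y\ge r_0^\delta. \tag{3.2}
$$

Take a smooth $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Use it to split the convolution $\mathcal A_r=\mathcal A_\varrho*\mathcal A_{r_0}$, and denote the left-hand part by

$$
\varphi_x(\lambda)=\int(1-\chi(X'))\,\mathcal A_\varrho(x-x')\,\mathcal A_{r_0}(x'-\lambda)\,dx'.
$$

The measure $\nu$ does not depend on $r$. Testing against functions in $C_c^\infty(0,\infty)$ therefore gives

$$
\begin{aligned}
R_r(x,y)={}&\iint\mathcal A_\varrho(x-x')\mathcal A_\varrho(y-y')\chi(X')\chi(Y')R_{r_0}(x',y')\,dx'dy'\\
&+\int\big[\varphi_x(\lambda)e_\lambda(y)+e_\lambda(x)\varphi_y(\lambda)-\varphi_x(\lambda)\varphi_y(\lambda)\big]\,d\nu ,
\end{aligned} \tag{3.3}
$$

where $e_\lambda$ is taken at the radius $r$. Treating the cases $X'\le X/2$ and $X'>X/2$ separately, we have

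$$
|\mathcal A_T^{(n)}(X-X')|\le CT^{p/3}\langle X'\rangle^{n+p}X^{-p},\qquad T,X\ge1. \tag{3.4}
$$

The first term of (3.3) satisfies (3.2), by (3.1) and by (3.4) with $T=1$.

For the second term, consider $(1-\chi(X'))\mathcal A_1^{(n)}(X-X')$ as a function of $X'$. All its Schwartz seminorms are $O(X^{-p})$ for every $p$. Convolution with the reflected kernel $\mathcal A_{r_0/\varrho}$ costs at most a fixed power of $r_0$ in each seminorm, and this power is absorbed because $X\ge r_0^\delta$. Thus every Schwartz seminorm of $\ell\,\partial_X^n\varphi_x$ in the variable $\Lambda=\lambda/\ell$ is $O(X^{-p})$.

Apply (3.4) to $\ell e_\lambda(y)=\mathcal A_{r/\varrho}(Y-\Lambda)$, noting that $1\le r/\varrho\le1+r_0$. Then use (2.7) and $\|\cdot\|_{W^{3,1}(d\lambda)}\le\ell\|\cdot\|_{W^{3,1}(d\Lambda)}$. The remaining powers of $r_0$ are absorbed in the same way, which proves (3.2). In particular, (2.5) applies in $\Omega$.

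*Step 2: comparison of the determinants.* Let $G$ and $R$ be the operators on $L^2(0,\infty)$ with kernels $G_r(\tau+x,\tau+y)$ and $R_r(\tau+x,\tau+y)$. Primes now denote $\partial_\tau$. By (3.2), the trace norms satisfy $\|R^{(n)}\|_1\le C\ell^{-n}(\tau/\ell)^{-p}$. With $Q=(1+G)^{-1}$,

$$
v-V_N=2\partial_\tau^2\ln\det(1+QR). \tag{3.5}
$$

The operator $G$ can be exponentially large. However, $G\ge0$, so $\|Q\|\le1$ and $\|QG\|\le1$. Let $T_n$ be the orthogonal projection onto the range of $G$ followed by $\partial_x^n$. Lemma 2(b) gives $\|T_n\|\le Ck_N^n$, and

$$
G'=T_1G+GT_1^*,\qquad G''=T_2G+2T_1GT_1^*+GT_2^* .
$$

Hence $\|Q'\|=\|QG'Q\|\le Ck_N$. In $Q''=2QG'QG'Q-QG''Q$, every factor $G$ can be paired with its own adjacent $Q$, except in two terms. These combine to

$$
2QT_1(GQG-G)T_1^*Q=-2QT_1(GQ)T_1^*Q .
$$

Therefore $\|Q''\|\le Ck_N^2$.

Finally, $(k_N\ell)^2\le C(\tau/\ell+r_0)$ is bounded by a fixed power of $\tau/\ell$. So (3.5) is $O(\ell^{-2}(\tau/\ell)^{-p})$ for every $p$, and the theorem follows from $\tau/\ell\ge r_0^\delta$. ∎

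### 3.2. Amplitudes, shelves and lifetimes

Define the phases $\Phi_j$ and the functions $P_j$ by

$$
\Phi_j(r,\tau)=\ln w_j+2\sum_{i<j}\ln\frac{k_i-k_j}{k_i+k_j},\qquad P_j(r)=48r_0\kappa_j^3-(2j-1)\ln\frac r{r_0}.
$$

Each $\Phi_j$ decreases strictly to $-\infty$ as $\tau$ increases.

**Theorem 2.** *Let $r\ge r_0+r_0^{2\delta}$.*

*(a) For all $\tau\ge\tau_*$,*

$$
v=\sum_{j=1}^N\left[2k_j^2(1+O(h))\,\mathrm{sech}^2\frac{\Phi_j}2-\frac{1+\tanh(\Phi_j/2)}{12rk_j}\right]+O\big((\tau+r_0)^{-2}\big). \tag{3.6}
$$

*(b) If $P_j(r)\ge r_0^{2\delta}$, then $\Phi_j$ has a unique zero $\tau_j>2\tau_*$. With $\eta_j=k_j(r,\tau_j)$,*

$$
v=2\eta_j^2\big[\mathrm{sech}^2\eta_j(\tau-\tau_j)+O(1/P_j)\big]\qquad\text{for }\eta_j|\tau-\tau_j|\le\ln r_0, \tag{3.7}
$$

$$
48r\eta_j^3=P_j+2(2j-1)\ln(r_0/P_j)+O(1). \tag{3.8}
$$

*The intervals in (3.7) are disjoint for different $j$.*

*(c) If $P_j(r)\le0$, then $e^{\Phi_j}=O(h^p)$ for all $\tau\ge\tau_*$, and the $j$-th term of (3.6) is absorbed in the remainder.*

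*Proof. Step 1: ordering of the solitons.* Put $\theta=r_0/(\tau+r_0)\le1$. For $i<j$ we have $(k_i-k_j)/(k_i+k_j)\asymp\theta$, so

$$
w_I\asymp\theta^{|I|(|I|-1)}\prod_{j\in I}w_j,\qquad e^{\Phi_j}\asymp\theta^{2j-2}w_j. \tag{3.9}
$$

We claim that, for $i<j$,

$$
w_j\le Ch^p\max(1,w_i),\qquad e^{\Phi_j}\le Ch^p\max(1,e^{\Phi_i}). \tag{3.10}
$$

The second inequality follows from the first by (3.9). To prove the first, set

$$
\kappa(\lambda)=\sqrt{\frac{-\lambda}{12r_0}},\qquad k(\lambda)=\sqrt{\frac{\tau-\lambda}{12r}},\qquad D(\lambda)=16r_0\kappa^3-16rk^3 .
$$

By (2.6), $w_j\asymp\theta e^{D(\lambda_j)}$. If $rk_j^3\ge2r_0\kappa_j^3$, then $w_j\le Ce^{-c/h}$. Otherwise $h\ge c/r_0$, and the claim is immediate when $D(\lambda_j)\le-r_0^\delta$.

In the remaining case, at $\lambda=\lambda_j$,

$$
(k/\kappa)^3\le(r_0+Cr_0^\delta)/r\le1-\varrho/(2r).
$$

The ratio $k/\kappa$ decreases as $\lambda$ decreases, so $-D'=2(\kappa-k)\ge c\varrho/r$ on $[\lambda_i,\lambda_j]$. Hence $D(\lambda_i)-D(\lambda_j)\ge cr_0\varrho/r\ge c'r_0^{2\delta}$, which proves (3.10).

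*Step 2: proof of (a).* Put $\Theta_I=\ln f_I$. Lemma 2(a) and Cauchy's estimates give

$$
\Theta_I'=-2\sum_{j\in I}k_j+O(hk_N),\qquad\Theta_I''=-\sum_{j\in I}\frac1{12rk_j}+O(h^2k_N^2). \tag{3.11}
$$

With respect to the probabilities $f_I/f$, formula (2.14) reads

$$
V_N=2\,\mathrm{Var}(\Theta_I')+2\,\mathrm{Mean}(\Theta_I'').
$$

Discarding sets of probability $O(h^2)$ changes this by $O(h^2k_N^2)=O((\tau+r_0)^{-2})$.

Suppose that $j\in I$ and $i\notin I$ for some $i<j$. By (3.9) and (3.10),

$$
w_I\le Ch^2\max\big(w_{I\setminus\{j\}},\,w_{(I\setminus\{j\})\cup\{i\}}\big),
$$

so $I$ may be discarded. Only the sets $[j]=\{1,\dots,j\}$ and $[0]=\emptyset$ remain, and $w_{[j]}/w_{[j-1]}=e^{\Phi_j}$.

Let $n$ be the largest index with $e^{\Phi_n}\ge h^2$, or $n=1$ if there is none. Then $e^{\Phi_j}<h^2$ for $j>n$, while (3.10) gives $e^{\Phi_i}\ge ch^{-2}$ for $i<n$. Thus only $[n-1]$ and $[n]$ need be kept. With $\Delta=\Theta_{[n]}-\Theta_{[n-1]}=\Phi_n+O(h)$,

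$$
V_N=\tfrac12\Delta'^2\,\mathrm{sech}^2\frac\Delta2+2\Theta_{[n-1]}''+\Big(1+\tanh\frac\Delta2\Big)\Delta''+O(h^2k_N^2).
$$

For $j\neq n$ we have $\mathrm{sech}^2(\Phi_j/2)=O(h^2)$ and $\tanh(\Phi_j/2)=\mathrm{sign}(n-j)+O(h^2)$. Now (3.11) and Theorem 1 give (3.6).

*Step 3: proof of (c).* Put $Z=rk_j^3$. Since $\theta^3\asymp(r_0/r)(r_0/Z)^2$, relations (2.6) and (3.9) give

$$
3\Phi_j=P_j-48Z+2(2j-1)\ln(r_0/Z)+O(1). \tag{3.12}
$$

By (2.15), $Z\asymp h^{-1}\ge cr_0^{3\delta/2}$. So $P_j\le0$ implies $\Phi_j\le-Z$, which is (c).

*Step 4: proof of (b).* At $\tau=2\tau_*$,

$$
Z=(r_0\kappa_j^3+O(1))\,\Xi^{3/2},\qquad \Xi=(r_0/r)^{1/3}(1+2\tau_*/|\lambda_j|).
$$

There are three cases.

- If $r\le2r_0$, then $\tau_*\le r_0^{-\delta/3}\varrho$. So $\Xi\le1-c\varrho/r_0$ and $P_j-48Z\ge c'\varrho$.
- If $2r_0\le r\le r_0^3$, then $\Xi\le0.9$ and $P_j-48Z\ge cr_0$.
- If $r\ge r_0^3$, then $\Xi\le Cr_0^{\delta-2/3}$ and $Z\le Cr_0^{3\delta/2}=o(P_j)$.

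In each case $Z\le Cr_0$, and (3.12) gives $\Phi_j(2\tau_*)>0$. Hence the zero $\tau_j>2\tau_*$ exists. At this zero, (3.12) gives first $Z\asymp P_j$ and then (3.8).

It follows that $1/\eta_j\le C\varrho^{1/3}$, so the interval in (3.7) lies in $\Omega$. On it, with $y=\eta_j(\tau-\tau_j)$,

$$
h\asymp1/P_j,\qquad k_j=\eta_j(1+O(h|y|)),\qquad\Phi_j=-2y+O(h\langle y\rangle^2).
$$

In particular, $|\Phi_j|\le3\ln r_0$ there. By (3.10), every other $|\Phi_i|$ exceeds any prescribed multiple of $\ln r_0$, which proves that the intervals are disjoint. The shelf terms in (3.6) are $O(h\eta_j^2)$, and (3.7) follows. ∎

Equations (3.7) and (3.8) give the amplitude law (1.2). Its error term $O(\ln r_0)$ improves to $O(1)$ as long as $P_j\ge\delta r_0$. The solitons disappear one after another, the smallest first, at the radii $r_j^*$ given by

$$
\ln\frac{r_j^*}{r_0}=\frac{48\,r_0\kappa_j^3}{2j-1}+O(r_0^{2\delta}). \tag{3.13}
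$$

The second term in (3.6) is the negative shelf of the formal theory [6, 8, 9]. Each soliton lowers the level behind it by $1/(6rk_j)$.

### 3.3. Radiated energy

Let $S_j=2\eta_j^2\,\mathrm{sech}^2\eta_j(\tau-\tau_j)$. The next formula concerns the whole line, including the dispersive zone.

**Corollary.** *If $r\ge r_0+r_0^{2\delta}$ and $P_n(r)\ge\delta r_0$, then*

$$
r\int_{-\infty}^{\infty}\Big(v-\sum_{j\le n}S_j\Big)^2d\tau=r_0\Big(\int q^2d\tau-\frac{16}3\sum_{j\le n}\kappa_j^3\Big)+\frac{n^2}9\ln\frac r{r_0}+O(1). \tag{3.14}
$$

*Proof.* We have $r\|v\|^2=r_0\|q\|^2$ and $r\|S_j\|^2=\frac{16}3r\eta_j^3\le Cr_0$. By (3.7), the $j$-th interval contributes $O(r\eta_j^3/P_j)=O(1)$ to $r(v-S_j,S_j)$. Outside this interval, the norm of $S_j$ is $O(r_0^{-2}\|S_j\|)$.

The Cauchy–Schwarz inequality then gives $r(v-S_j,S_j)=O(1)$. As the intervals are disjoint, it also gives $r(S_i,S_j)=O(1)$ for $i\ne j$. So the left-hand side of (3.14) equals $r_0\|q\|^2-\frac{16}3\sum_{j\le n} r\eta_j^3+O(1)$. It remains to use (3.8) and $\sum_{j\le n}(2j-1)=n^2$. ∎

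For $q=N(N+1)\kappa^2\,\mathrm{sech}^2\kappa\tau$ and $n=N$, the first term on the right of (3.14) vanishes. The pure fission of such pulses, observed numerically in [10], therefore holds up to a radiated energy $\frac{N^2}{9}\ln(r/r_0)+O(1)$, out of a total of order $r_0$.

## 4. Concluding remarks

We have shown that a Schwartz pulse given far from the origin splits into one soliton for each eigenvalue of the plane problem. Although the Ai solutions decay too slowly behind the wave to serve as finite-energy pulses, they describe the leading part of such pulses to all orders in $1/r_0$.

The law $A\sim r^{-2/3}$ holds with vanishing relative error precisely when $\ln(r/r_0)=o(r_0)$. This range is enormous, which explains the agreement with simulations. Nevertheless, the constancy of the small parameter noted in [10] does not make the law permanent, because the loss to the shelf accumulates.

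The factor $2j-1$ shows that well-separated solitons do not decay independently. It has a simple interpretation, which is not needed for the proof. For $r\gg r_0$, the shelf is $j-1$ units deep in front of the $j$-th soliton and $j$ units deep behind it. The energy that this soliton loses is then proportional to $j^2-(j-1)^2$. For a single soliton, an energy loss of this kind is familiar from the formal theory of Ko and Kuehl [6].

Two problems are left open. In the zone $\tau<\tau_*$ we have determined the energy of the solution, but not its pointwise form. Also, $q$ is fixed as $r_0\to\infty$, so collisions of solitons whose initial separation is comparable to $r_0$ are not covered.
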